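\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\tp}{$(2{+})$}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\T}{\mathbf{T}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The Laplace Operator and $(2+)$-Replication for the Baby Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummins and Matias showed that the McKay--Thompson series of $2\cdot\mathbb{B}$ are completely $(2+)$-replicable. We give a short proof of their theorem which assumes no denominator identity and uses no theory of generalized Kac--Moody algebras. An induction with a Laplace operator carries replication from graded dimensions to graded traces, and two applications of it reduce the theorem to the classical Hecke relations for $J$.
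\end{abstract}

\maketitle

\section{Introduction}

At the centre of Borcherds' proof \cite{B} of the Conway--Norton conjectures \cite{CN} is the fact that the McKay--Thompson series of the moonshine module $V^\natural$ \cite{FLM} are completely replicable in the sense of Norton \cite{N}. Cummins and Matias \cite{CM} found the counterpart of this fact for $2\cdot\mathbb{B}$, the centralizer in the monster $\mathbb{M}$ of an involution $t$ of class $2A$. Their replication equations are modelled on the Hecke operators of $\Gamma_0(2)^+$, and their replicates are indexed by $\N\cup\sqrt2\,\N$. Their main theorem \cite[Theorem~5.1]{CM} says that the trace functions of $2\cdot\mathbb{B}$ on the $t$-twisted module are completely \tp-replicable, with replicates prescribed by the power maps. Our aim is to give a simpler proof of this theorem.

To see what is being simplified, recall what the known proof involves. It quotes two twisted denominator identities, that of Borcherds for the monster Lie algebra and that of H\"ohn \cite{H} for the baby monster Lie algebra, and turns each into \tp-replication equations by a separate calculation. Each identity is itself proved in four stages. The Lie algebra is constructed by means of the no-ghost theorem. A positive definite contravariant form shows it to be a generalized Kac--Moody algebra. Its simple roots are found by comparing the Weyl--Kac--Borcherds formula with a modular product expansion. Finally its homology is computed by extending the work of Garland and Lepowsky \cite{GL}. The shortest version known to us is due to Jurisich, Lepowsky and Wilson \cite{JLW} for the monster, and to Carnahan \cite{C2} for Fricke classes such as $2A$. It replaces the fourth stage by Jurisich's theorem on free subalgebras \cite{J} and keeps the other three.

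Here we keep only the first stage. What we quote is the construction of the two modules and the two Lie algebras, with their graded dimensions. In Section~\ref{hecke} we write the \tp-replication sum in two ways, one for each Lie algebra. In Section~\ref{laplace} we show, for a $\Z^2$-graded Lie algebra of suitable shape with an invariant form, that if the identity satisfies the replication equations then so does every graded automorphism fixing the piece of degree $(1,-1)$. This takes the place of the last three stages. The theorem follows in Section~\ref{main}. The equations for the identity on the monster Lie algebra are the Hecke relations for $J$, and those for the identity on the baby monster Lie algebra are the equations for $t$ on the monster Lie algebra. Thus no Hecke theory or product formula for $\Gamma_0(2)^+$ is needed either.

Several of the ideas come from earlier work. The Laplace operator is Kostant's \cite{K,GL}, and its eigenvalue $(m-1)n$ for the monster Lie algebra was used by Borcherds in \cite{B2}; see also \cite[Section~4]{CU}. Closest to Section~\ref{laplace} is the paper of Fuchs and Wilmarth \cite{FW}, who treat it as a second order operator and rebuild nilpotent Kac--Moody algebras degree by degree. The calculation in Lemma~\ref{leibniz} is a variant of the usual cocycle calculation for a Manin triple \cite{D}. The link between the element $t$ and the root multiplicities of the baby monster Lie algebra goes back to \cite[Section~10]{B}, and formula \eqref{second} is \cite[Remark~2.13]{CM} written on coefficients. The point which we have not seen elsewhere is that, for a Lie algebra with no known presentation and no positivity, the Euler characteristic alone determines the Laplace operator.

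\section{Hecke sums and $(2{+})$-replication}\label{hecke}

Put $q=e^{2\pi i\tau}$ and $\N=\{1,2,\dots\}$. A formal series $f=q^{-1}+O(q)$ is called \emph{normalized}. Its $m$-th Faber polynomial $P_{m,f}$ is determined by the condition $P_{m,f}(f)=q^{-m}+O(q)$. In $\C((q))[[p]]$ we have the classical identity
\begin{equation}\label{faber}
p\big(f(p)-f(q)\big)=\exp\Big(-\sum_{m\geq1}P_{m,f}(f(q))\,\frac{p^m}{m}\Big).
\end{equation}
Indeed, the coefficient of $-p^m/m$ in the logarithm of the left side is a polynomial in $f(q)$. It equals $q^{-m}+O(q)$ because the left side lies in $(1-p/q)\big(1+pq\,\C[[p,q]]\big)$.

Let $F=(f^{[r]})$ be a family of normalized series indexed by $r\in\N\cup\sqrt2\,\N$. We write $F^{[r]}$ for the shifted family $s\mapsto f^{[rs]}$, and set
\[
\T_m(F)=\sum_{\substack{ad=m\\0\leq b<d}}f^{[a]}\Big(\frac{a\tau+b}{d}\Big)
+\sum_{\substack{ad=m,\ d\text{ even}\\0\leq b<d}}f^{[a\sqrt2]}\Big(\frac{2a\tau+b}{d}\Big).
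\]

\begin{Definition}[\cite{CM}]
The series $f=f^{[1]}$ is \emph{\tp-replicable} with replicates $F$ if $\T_m(F)=P_{m,f}(f)$ for all $m\in\N$. It is \emph{completely \tp-replicable} with replicates $F$ if every $f^{[r]}$ is \tp-replicable with replicates $F^{[r]}$.
\end{Definition}

Let $\epsilon(k)$ be $1$ for even $k$ and $0$ for odd $k$. A term in which a factor $\epsilon$ vanishes is to be omitted.

\begin{Lemma}\label{twoways}
If $f^{[r]}=\sum_{k\in\Z} c^{[r]}(k)q^k$, then
\begin{align}
\T_m(F)&=\sum_{ad=m}d\sum_{k\in\Z}\Big(c^{[a]}(dk)+\epsilon(d)\epsilon(k)\,c^{[a\sqrt2]}(dk/2)\Big)q^{ak}\label{first}\\
&=\sum_{ad=m}d\sum_{k\in\Z}\Big(c^{[a]}(dk)+2\epsilon(a)\,c^{[a/\sqrt2]}(2dk)\Big)q^{ak}.\label{second}
\end{align}
\end{Lemma}

\begin{proof}
Summing over $b$ gives
\[
\T_m(F)=\sum_{ad=m}d\sum_k c^{[a]}(dk)q^{ak}+\sum_{ad=m}\epsilon(d)\,d\sum_k c^{[a\sqrt2]}(dk)q^{2ak}.
\]
In the second sum, rename $2k$ as $k$ to get \eqref{first}, or rename $(2a,d/2)$ as $(a,d)$ to get \eqref{second}.
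\end{proof}

\section{The Laplace operator and replication}\label{laplace}

We give $\C^2$ the bilinear form $\big((m,n),(m',n')\big)=mn'+m'n$.

\begin{Definition}\label{admissible}
A $\Z^2$-graded complex Lie algebra $\fg$ with finite-dimensional pieces is \emph{admissible} if
\begin{enumerate}
\item[1)] $\dim\fg_{1,-1}=1$, and $\fg_{m,n}=0$ whenever $mn\leq0$ and $(m,n)\neq(0,0),\pm(1,-1)$;
\item[2)] $\fg$ has a nondegenerate invariant symmetric bilinear form with $\fg_\alpha\perp\fg_\beta$ for $\alpha+\beta\neq0$;
\item[3)] $\fg_0$ is $\C^2$ with the form above, and $[h,x]=(h,\alpha)x$ for $h\in\fg_0$ and $x\in\fg_\alpha$.
\end{enumerate}
\end{Definition}

Fix such a $\fg$. Let $E$ and $E^-$ be the sums of the $\fg_{m,n}$ with $m>0$ and with $m<0$, and write $z=z_++z_0+z_-$ according to $\fg=E\oplus\fg_0\oplus E^-$. Conditions 2) and 3) give
\begin{equation}\label{zero}
[x,z]_0=(x,z)\,\alpha\qquad(x\in\fg_\alpha,\ z\in\fg).
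\end{equation}

The exterior algebra $\Lambda E$ is $\Z^2$-graded, with finite-dimensional pieces by 1). Write $x\cdot w$ for the adjoint action of $x\in E$ on $w\in\Lambda E$. The Chevalley--Eilenberg boundary $\partial$ is given by
\[
\partial1=0,\qquad \partial(x\wedge w)=x\cdot w-x\wedge\partial w,
\]
and satisfies $\partial^2=0$. In particular $\partial x=0$ and $\partial(x\wedge y)=[x,y]$. The spaces $\Lambda^2E$ and $\Lambda^2E^-$ are dual in each degree under $(x\wedge y,\xi\wedge\eta)=(x,\xi)(y,\eta)-(x,\eta)(y,\xi)$. So we may define $\delta\colon E\to\Lambda^2E$ by
\[
(\delta x,\xi\wedge\eta)=(x,[\xi,\eta])\qquad(\xi,\eta\in E^-).
\]
Extend $\delta$ to an odd derivation of $\Lambda E$, so that $\delta(x\wedge w)=\delta x\wedge w-x\wedge\delta w$. Both $\partial$ and $\delta$ preserve the $\Z^2$-grading. The \emph{Laplace operator} $\Delta=\partial\delta+\delta\partial$ commutes with $\partial$ and sends cycles to boundaries.

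\begin{Lemma}\label{leibniz}
For $x\in E_\alpha$ and $w\in(\Lambda E)_\beta$ we have
\[
\Delta(x\wedge w)=\Delta x\wedge w+x\wedge\Delta w+(\alpha,\beta)\,x\wedge w .
\]
\end{Lemma}

\begin{proof}
Write $\delta x=\sum x'\wedge x''$. The definitions give
\begin{align*}
\partial\delta(x\wedge w)&=\partial(\delta x\wedge w)-x\cdot\delta w+x\wedge\partial\delta w,\\
\delta\partial(x\wedge w)&=\delta(x\cdot w)-\delta x\wedge\partial w+x\wedge\delta\partial w,\\
\partial(\delta x\wedge w)&=\Delta x\wedge w+\delta x\wedge\partial w+\sum\big(x''\wedge(x'\cdot w)-x'\wedge(x''\cdot w)\big).
\end{align*}
So the assertion is that
\[
\delta(x\cdot w)-x\cdot\delta w+\sum\big(x''\wedge(x'\cdot w)-x'\wedge(x''\cdot w)\big)=(\alpha,\deg w)\,x\wedge w .
\]
Both sides are odd derivations in $w$. We may therefore take $w=y\in E_\beta$, and must show that
\begin{equation}\label{cocycle}
\delta[x,y]-x\cdot\delta y+y\cdot\delta x=(\alpha,\beta)\,x\wedge y .
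\end{equation}
Let $\xi,\eta\in E^-$, and for $\sigma\in\{+,0,-\}$ put
\[
B_\sigma=\big([x,\xi]_\sigma,[y,\eta]\big)-\big([x,\eta]_\sigma,[y,\xi]\big)
=-\big(y,\,[[x,\xi]_\sigma,\eta]+[\xi,[x,\eta]_\sigma]\big).
\]
By invariance and the Jacobi identity,
\begin{align*}
(\delta[x,y],\xi\wedge\eta)&=-\big(y,[x,[\xi,\eta]]\big)=B_++B_0+B_-,\\
(x\cdot\delta y,\xi\wedge\eta)&=-\big(\delta y,\,[x,\xi]_-\wedge\eta+\xi\wedge[x,\eta]_-\big)=B_-.
\end{align*}
Since $(z_-,z')=(z,z'_+)$, interchanging $x$ and $y$ in the last line gives $(y\cdot\delta x,\xi\wedge\eta)=-B_+$. Hence the left side of \eqref{cocycle} pairs with $\xi\wedge\eta$ to give $B_0$. By \eqref{zero}, $B_0=(\alpha,\beta)(x\wedge y,\xi\wedge\eta)$.
\end{proof}

By a \emph{symmetry} of $\fg$ we mean a grading-preserving automorphism which acts trivially on $\fg_{1,-1}$. For a symmetry $g$ put
\[
S_m(g,\fg)=\sum_{ad=m}d\sum_{k\in\Z}\Tr(g^a|\fg_{d,k})\,q^{ak}.
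\]
By 1) this is $q^{-m}+O(q)$. We call $g$ \emph{replicating} on $\fg$ if $S_m(g,\fg)=P_{m,f}(f)$ for all $m$, where $f=S_1(g,\fg)$. These sums are related to $\Lambda E$ by
\begin{equation}\label{euler}
\sum_{j,m,n}(-1)^j\Tr\big(g|(\Lambda^jE)_{m,n}\big)p^mq^n=\exp\Big(-\sum_{m\geq1}S_m(g,\fg)\,\frac{p^m}{m}\Big),
\end{equation}
since both sides equal $\prod_{d>0,\,k\in\Z}\det(1-p^dq^kg\,|\,\fg_{d,k})$.

\begin{Proposition}\label{transfer}
Let $\fg$ be admissible. If the identity is replicating on $\fg$, then so is every symmetry.
\end{Proposition}

\begin{proof}
Let $\lambda$ act on $(\Lambda E)_{m,n}$ as the scalar $\lambda(m,n)=(m-1)n$. Since $\lambda(\alpha+\beta)=\lambda(\alpha)+\lambda(\beta)+(\alpha,\beta)$, Lemma~\ref{leibniz} says that $\Delta-\lambda$ is a derivation of $\Lambda E$. We show by induction on $m$ that it vanishes on each $E_{m,n}$. On $E_{1,n}$ both $\Delta$ and $\lambda$ are zero, because $(\Lambda^2E)_{1,n}=0$.

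Suppose that $m>1$ and $E_{m,n}\neq0$, so that $\lambda(m,n)\neq0$. By induction $\Delta=\lambda$ on $(\Lambda^jE)_{m,n}$ for $j\geq2$, and so every cycle there is a boundary. Thus the complex $(\Lambda E)_{m,n}$ can have homology only at $j=1$. By \eqref{euler}, \eqref{faber} and the hypothesis, its Euler characteristic is the coefficient of $p^mq^n$ in $p(f(p)-f(q))$, where $f=S_1(1,\fg)$. This coefficient is zero. So there is no homology at $j=1$ either, which means that $E_{m,n}=\partial(\Lambda^2E)_{m,n}$. As $\Delta$ commutes with $\partial$, we get $\Delta=\lambda$ on $E_{m,n}$. This completes the induction.

Hence $\Delta=\lambda$ on all of $\Lambda E$, and $(\Lambda E)_{m,n}$ is exact unless $m=1$ or $n=0$. A symmetry $g$ commutes with $\partial$, so its alternating trace on each of these exact complexes is zero. The series \eqref{euler} therefore has the form
\[
1-p\,S_1(g,\fg)+\sum_{m\geq2}\gamma_mp^m\qquad(\gamma_m\in\C).
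\]
Taking logarithms shows that $S_m(g,\fg)$ is a polynomial in $S_1(g,\fg)$. Since $S_m(g,\fg)=q^{-m}+O(q)$, this is the Faber polynomial.
\end{proof}

\section{The two Lie algebras and complete $(2{+})$-replicability}\label{main}

We first state the results that we quote. Fix $t\in\mathbb{M}$ of class $2A$. Its centralizer $G=2\cdot\mathbb{B}$ is perfect, and acts linearly on the irreducible $t$-twisted module $V^\natural(t)$ \cite[Section~1]{DLM}. A subscript $(k)$ denotes the subspace of conformal weight $k+1$. For $g\in G$ put
\begin{align*}
T_{t,g}&=\sum_{k\in\Z}u_g(k)q^k, & u_g(k)&=\Tr\big(g|V^\natural(t)_{(k/2)}\big),\\
T_{1,g}&=\sum_{k\in\Z}v_g(k)q^k, & v_g(k)&=\Tr\big(g|V^\natural_{(k)}\big).
\end{align*}
By \cite{FLM} and \cite[Theorem~2(i)]{DLM}, the graded dimensions are
\begin{equation}\label{dims}
T_{1,1}=J=q^{-1}+196884q+\cdots,\qquad T_{t,1}=T_{1,t}=q^{-1}+4372q+\cdots.
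\end{equation}
The equality $T_{t,1}=T_{1,t}$ comes from the modular invariance of trace functions and the invariance of $T_{1,t}$ under $\tau\mapsto-1/(2\tau)$. The latter needs no denominator identity: $t$ commutes with an involution of class $2B$, so $T_{1,t}$ is among the series computed explicitly in \cite{FLM}.

Let $V^{00}$ and $V^{01}$ be the subspaces of $V^\natural$ on which $t$ acts as $1$ and $-1$. Let $V^{10}$ and $V^{11}$ be the parts of $V^\natural(t)$ with weights in $\Z$ and in $\frac12+\Z$. We write $[m,n]$ for the pair $(m,n)$ reduced modulo~$2$.

\begin{Theorem}[Borcherds, H\"ohn]\label{existence}
There are admissible Lie algebras $\fm$ and $\fb$, on which $G$ acts by grading-preserving automorphisms, such that for $(m,n)\neq(0,0)$ there are isomorphisms of $G$-modules
\[
\fm_{m,n}\cong V^\natural_{(mn)},\qquad \fb_{m,n}\cong V^{[m,n]}_{(mn/2)}.
\]
\end{Theorem}

For $\fm$ see \cite[Sections~5 and~6]{B} or \cite[Section~2.3]{JLW}. For $\fb$ see \cite{H}. It is also the $2A$ case of Carnahan's construction \cite[Section~3]{C1}, which builds on \cite{EMS} and is described in \cite[Section~4]{C2}. Only the first stage mentioned in the introduction is involved. Each algebra consists of the primary vectors of weight one in a vertex algebra of central charge $26$, modulo the radical of the invariant form. This gives condition 2) of Definition~\ref{admissible}. The no-ghost theorem gives the displayed isomorphisms, from which 1) is read off using \eqref{dims}. Since $V^\natural_{(0)}=0$, the piece of degree zero is spanned by the two Heisenberg currents, which act by the grading. This gives 3) once the form is rescaled.

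Being perfect, $G$ acts trivially on the one-dimensional pieces of degree $\pm(1,-1)$. So its elements are symmetries of $\fm$ and $\fb$, and the series $T_{t,g}$ and $T_{1,g}$ are normalized.

\begin{Lemma}\label{traces}
For $g\in G$, $a,d\in\N$ and $k\in\Z$ we have
\begin{align*}
\Tr\big(g^a|\fb_{d,k}\big)&=u_{g^a}(dk)+\epsilon(d)\epsilon(k)\,v_{g^at}(dk/2),\\
\Tr\big((gt)^a|\fm_{d,k}\big)&=v_{g^at}(dk)+2\epsilon(a)\,u_{g^a}(2dk).
\end{align*}
\end{Lemma}

\begin{proof}
We first recover H\"ohn's isomorphism $V^{01}\cong V^{10}$. The pieces $\fb_{\pm(1,-1)}$ generate a copy of $\mathfrak{sl}_2$ fixed by $G$, and $\fb_{m,n}$ is the space of weight $m-n$ in the finite-dimensional $\mathfrak{sl}_2$-module $\bigoplus_j\fb_{m+j,n-j}$. So $\fb_{m,n}\cong\fb_{n,m}$ as $G$-modules, and in particular $V^{01}_{(n)}\cong\fb_{2n,1}\cong\fb_{1,2n}\cong V^{10}_{(n)}$.

Thus $h\in G$ has trace $u_h(2n)$ on $V^{01}_{(n)}$. Since $t$ is $1$ on $V^{00}$ and $-1$ on $V^{01}$, it follows that
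\[
\Tr\big(h|V^{00}_{(n)}\big)=v_{ht}(n)+u_h(2n),\qquad \Tr\big(h|V^\natural_{(n)}\big)=v_{ht}(n)+2u_h(2n).
\]
With $h=g^a$, these give the first formula when $d$ and $k$ are even and the second when $a$ is even. In the remaining cases $\fb_{d,k}\cong V^\natural(t)_{(dk/2)}$ and $(gt)^a=g^at$ respectively.
\end{proof}

We come now to the theorem of Cummins and Matias.

\begin{Theorem}\label{maintheorem}
For every $g\in2\cdot\mathbb{B}$ the series $T_{t,g}$ is completely \tp-replicable, with replicates
\[
T_{t,g}^{[n]}=T_{t,g^n},\qquad T_{t,g}^{[n\sqrt2]}=T_{1,g^nt}\qquad(n\in\N).
\]
\end{Theorem}

\begin{proof}
Call this family $F_g$. Apply \eqref{first} to $F_g$, and apply \eqref{second} to $F_g^{[\sqrt2]}$, whose members of index $a$ and (for even $a$) $a/\sqrt2$ are $T_{1,g^at}$ and $T_{t,g^a}$. The coefficients are those of Lemma~\ref{traces}, so
\begin{equation}\label{dictionary}
\T_m(F_g)=S_m(g,\fb),\qquad \T_m\big(F_g^{[\sqrt2]}\big)=S_m(gt,\fm).
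\end{equation}
In particular $S_1(g,\fb)=T_{t,g}$ and $S_1(gt,\fm)=T_{1,gt}$. Every shift of $F_g$ is of one of these two kinds, because $F_g^{[n]}=F_{g^n}$ and $F_g^{[n\sqrt2]}=F_{g^n}^{[\sqrt2]}$. So it is enough to show that every element of $G$ is replicating on $\fm$ and on $\fb$.

By \eqref{dims},
\[
S_m(1,\fm)=\sum_{\substack{ad=m\\0\leq b<d}}J\Big(\frac{a\tau+b}{d}\Big).
\]
This classical Hecke sum is $\mathrm{SL}_2(\Z)$-invariant, holomorphic on the upper half-plane and of the form $q^{-m}+O(q)$, so it equals $P_{m,J}(J)$. By Proposition~\ref{transfer}, every element of $G$ is replicating on~$\fm$.

By \eqref{dims} again, all members of $F_1$ are equal, so $F_1=F_1^{[\sqrt2]}$. Now \eqref{dictionary} gives $S_m(1,\fb)=S_m(t,\fm)$ for all $m$. Since $t$ is replicating on $\fm$, the identity is replicating on $\fb$. By Proposition~\ref{transfer}, so is every element of $G$.
\end{proof}

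\begin{Remark}
In view of \eqref{faber} and \eqref{euler}, the statements that $g$ is replicating on $\fm$ and on $\fb$ are the twisted denominator identities of Borcherds and H\"ohn. If these are taken as known, as they are in \cite{CM}, then Section~\ref{laplace} can be dropped and the proof above ends with its first paragraph.
\end{Remark}

\section{Comments and questions}

Cummins and Matias go on to combine Theorem~\ref{maintheorem} with recurrence relations and a comparison of initial coefficients, and so recover H\"ohn's result that the $T_{t,g}$ are Hauptmoduls \cite[Theorem~5.2]{CM}. We have nothing to add to that deduction.

They also ask in \cite[Section~6]{CM} about other classes of prime order. For a class $p+$ with $p$ odd, the root spaces involve further twisted modules, and the symmetry used in Lemma~\ref{traces} does not by itself express them through two series. For a class $p-$ condition 1) of Definition~\ref{admissible} fails, as there are roots of norm zero and no real root. It would be interesting to have a version of Proposition~\ref{transfer} for that case.

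\end{document}
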